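\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30truemm]{geometry}

\title{A uniform Izumi inequality for fibre spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bM}{\mathbf M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
To an effective divisor on the total space of a fibration we attach a b-divisor on the base, its content. We prove that the content computes the order of the divisor along every divisorial valuation, with an error that is linear in the degree along the fibres and independent of the degree in the base direction. One estimate covers all valuations of the base, in any dimension. It follows that the canonical bundle formula, together with the b-semi-ampleness of its moduli part, survives up to a linear error when one adds any boundary of small fibre degree.
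\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}
All varieties are complex, except in the appendix.

\medskip
\noindent\textbf{Beyond lc-trivial fibrations.}
An lc-trivial fibration $f\colon (X,B)\to Y$ comes with a formula
\[
K_X+B\sim_\Q f^*(K_Y+B_Y+M_Y).
\]
The discriminant b-divisor $\bB$ records the singularities of $(X,B)$, and the moduli b-divisor $\bM$ is positive. Suppose $B$ is effective. After the work of Ambro \cite{Amb04,Amb05} and Fujino--Gongyo \cite{FG14}, Hu \cite{Hu} proved that $\bM$ is log abundant. Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT} then proved that it is b-semi-ample; see also \cite{HLSa}. Its denominators are now known to be bounded \cite[Theorem 1.6]{HLSb}.

The main remaining question is the effective b-semi-ampleness conjecture of Prokhorov and Shokurov \cite[Conjecture 7.13]{PS}. This paper falls short of that conjecture and proves no new case of it. We answer a more modest question, which also asks for a uniform constant.

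The results above need $K_X+B$ to be exactly trivial on the fibres. Add an effective divisor $D$ of small degree along the fibres, allowing it to have arbitrary degree and arbitrary singularities in the direction of $Y$. Are the singularities of $(X,B+D)$ still recorded on $Y$, with a positive remainder? We show that they are, up to an error proportional to the fibre degree of $D$.

\medskip
\noindent\textbf{The Izumi inequality for fibre spaces.}
Let $w$ be a divisorial valuation of $X$ with log discrepancy $A(w)$, and let $u$ be its restriction to $\C(Y)$. The \emph{excess} of $w$ is
\[
e(w)=A(w)-\inf\{A(w')\mid w' \text{ restricts to } u\}\ \ge 0.
\]
A bar denotes the b-divisor obtained by pulling back an $\R$-Cartier divisor.

\begin{thm}[=Theorem \ref{thm-izumi}]\label{thmmain-izumi}
Let $f\colon X\to Y$ be a contraction of normal projective varieties with $\dim X>\dim Y$. Let $(X,B)$ be a sub-pair which is sub-klt over the generic point of $Y$, and let $H$ be a general member of a very ample linear system on $X$.

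There are a number $C>0$, an effective Cartier divisor $\Sigma$ on $Y$, and a linear map $D\mapsto\bC(D)$ from $\R$-Cartier divisors on $X$ to $\R$-b-Cartier b-divisors on $Y$, such that the following hold for all $\R$-Cartier divisors $D\ge0$ on $X$ and $Q$ on $Y$, and all $t\ge0$.
\begin{enumerate}
\item $\bC(D)\ge0$, $\bC(f^*Q)=\overline Q$ and $\bC(H)\le\overline\Sigma$.
\item If $tH+f^*Q-D$ is ample, then $\bC(tH+f^*Q-D)$ is b-semi-ample.
\item If $tH-D$ is nef over $Y$, then for every $w$,
\[
\bigl|\,w(D)-u(\bC(D))\,\bigr|\le t\,\bigl(C\,e(w)+u(\Sigma)\bigr).
\]
\end{enumerate}
\end{thm}

We call $\bC(D)$ the \emph{content} of $D$. For a hypersurface in $Y\times\PP^r$ it is given by the content of the defining polynomial. No triviality of $K_X+B$ is assumed.

When $Y$ is a point, (3) is the familiar linear bound for vanishing orders in terms of log discrepancy. That bound belongs to the circle of results of Izumi \cite{Izu} and Rees \cite{Ree}; see C.~Li \cite{Li18} for the klt form and Blum--Liu \cite{BL} for uniformity in families. For one fixed valuation $u$, Lipschitz estimates are due to Boucksom, Favre and Jonsson \cite{BFJ}. Over a curve, the closest results we know are Y.~Li's uniform Skoda inequality \cite{YLi} and Hattori's comparison of thresholds on a Calabi--Yau fibration and on its base \cite{Hat}.

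Over a curve, only finitely many valuations of the base, up to scaling, see a degenerate fibre. When $\dim Y\ge2$ there are infinitely many, and no single birational model of $Y$ carries them all. The new point is that one number $C$ and one Cartier divisor $\Sigma$ serve for all of them.

\medskip
\noindent\textbf{Perturbing the canonical bundle formula.}
Write $\bB$ and $\bB^D$ for the pre-discriminant b-divisors of $(X,B)$ and $(X,B+D)$, in the terminology of \cite[Section 3.1]{Hu}. In these terms the inequality reads as follows.

\begin{thm}[=Theorem \ref{thm-cbf}]\label{thmmain-cbf}
In Theorem \ref{thmmain-izumi}, suppose that $tH-D$ is nef over $Y$ and $Ct<1$. Then
\[
-t\overline\Sigma\ \le\ \bB^D-\bB-\bC(D)\ \le\ t\overline\Sigma .
\]
Suppose also that $B$ is an effective $\Q$-divisor, that $K_X+B\sim_\Q f^*L_Y$ for a $\Q$-Cartier divisor $L_Y$, and that $tH+f^*Q-D$ is ample. Then
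\[
\overline{L_Y+Q}=\mathbf K+\bB^D+\mathbf N+\mathbf E,
\]
where $\mathbf N$ is b-semi-ample and $-2t\overline\Sigma\le\mathbf E\le t\overline\Sigma$.
\end{thm}

Both statements are therefore exact over $Y\setminus\Supp\Sigma$. Corollary \ref{cor-lct} gives the version for log canonical thresholds. Section \ref{subsec-examples} shows that the divisor $\Sigma$, the klt condition and the connectedness of the fibres are all needed.

\medskip
\noindent\textbf{Sketch of proof of Theorem \ref{thmmain-izumi}.}
Map the generic fibre finitely onto $\PP^r$. For a polynomial, the inequality follows by differentiating, because each derivative along the fibres lowers $w$ by a controlled amount. For a function on $X$, we apply this to the coefficients of its characteristic polynomial. It remains to compare the values of the function at the different extensions of the Gauss valuation. We place these extensions on one Berkovich curve and join them by a path of length at most $u(\Sigma)$. This last step is where connected fibres are used.

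\medskip
\noindent\textbf{Contents of the paper.}
Section \ref{sec-prelim} fixes notation and recalls weights of differential forms. Section \ref{subsec-content} constructs the content. Sections \ref{subsec-controlled} and \ref{subsec-functions} contain the estimates, and Section \ref{subsec-proofs} proves the two theorems. Examples are in Section \ref{subsec-examples}. The statement on Berkovich curves is proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec-prelim}
Throughout, $f$, $B$ and $H$ are as in Theorem \ref{thmmain-izumi}. We put $K=\C(Y)$, $L=\C(X)$, $n=\dim X$ and $r=n-\dim Y$. The generic fibre is $X_\eta$. For sub-pairs and b-divisors we follow \cite{KM,Hu}.

\subsection{Notations and definitions}\mbox{}

\noindent\textbf{Valuations.}
The set $\Val(X)$ consists of the trivial valuation and the valuations $c\cdot\mult_E$, where $c>0$ and $E$ is a prime divisor over $X$. We put $A(c\cdot\mult_E)=c\cdot a(E,X,B)$, with $a$ the log discrepancy, and $A=0$ on the trivial valuation. The restriction of $w\in\Val(X)$ to $K$ belongs to $\Val(Y)$ and is always denoted by $u$.

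\noindent\textbf{Pre-discriminant b-divisors.}
For $u\in\Val(Y)$ set
\[
A_f(u)=\inf\{A(w)\mid w|_K=u\},\qquad\text{so that}\quad e(w)=A(w)-A_f(u).
\]
If $P$ is a prime divisor over $Y$, then $A_f(\mult_P)$ is the log canonical threshold of the fibre over the generic point of $P$. Thus $\mult_P\bB=1-A_f(\mult_P)$. If $u$ is trivial, then $A_f(u)=0$.

\noindent\textbf{b-semi-ample b-divisors.}
Let $0\ne W\subset K$ be a finite-dimensional $\C$-vector space. It defines a b-divisor $\mathbf F$ by $u(\mathbf F)=-\min_{a\in W}u(a)$, which descends to a base point free Cartier divisor on a suitable model. We call $\mathbf F$ \emph{b-free}. A non-negative real combination of b-free b-divisors is \emph{b-semi-ample}.

\noindent\textbf{Conventions.}
The letter $\Sigma$ denotes an effective Cartier divisor on $Y$. It may be enlarged finitely many times, but it never depends on a valuation or on $D$. For a fixed $a\in K^*$ we may choose $\Sigma$ with $\Sigma\pm(a)\ge0$, and then $|u(a)|\le u(\Sigma)$ for all $u$.

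\subsection{Weights of differential forms}
We use the weight function of Kontsevich--Soibelman and Musta\c t\u a--Nicaise \cite{MN}. For a non-zero rational top form $\theta$ on $X$ and $w=c\cdot\mult_E$, set $\wt_w(\theta)=c(1+\mult_E\theta)$. The trivial valuation gives weight zero, and the zero form has weight $+\infty$. Then
\begin{equation}\label{eq-wt}
\wt_w(g\theta)=w(g)+\wt_w(\theta),\qquad \wt_w(\theta)=A(w)+w\bigl((\theta)+B\bigr).
\end{equation}
Here $(\theta)+B$ is $\R$-Cartier. Fix a non-zero rational top form $\omega$ on $Y$, and define $\wt_u(\omega)$ in the same way.

\begin{lem}\label{lem-log}
For $g_1,\dots,g_r\in L^*$ and $w\in\Val(X)$,
\[
\wt_w(\dlog g_1\wedge\dots\wedge\dlog g_r\wedge f^*\omega)\ge\wt_u(\omega).
\]
Equality holds if all $w(g_i)$ are zero and the residues of the $g_i$ are algebraically independent over the residue field of $u$.
\end{lem}
\begin{proof}
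A top form $\bigwedge\dlog z_i$ has at most a simple pole along any prime divisor, so its weight is non-negative. The weight is zero if $z_1$ has non-zero value and the other $z_i$ are units with algebraically independent residues, because the residue of the form is then non-zero.

If $u$ is non-trivial, choose $y_1,\dots,y_{n-r}\in K^*$ with this property for $u$. If $u$ is trivial, take any transcendence basis. Write $\omega=h\bigwedge\dlog y_j$, so that $w(h)=u(h)=\wt_u(\omega)$. Both assertions follow by applying the first paragraph to the $y_j$ and $g_i$ together. (If $u$ is trivial, the condition for equality forces $w$ to be trivial.)
\end{proof}

\section{The content of a divisor and the Izumi inequality}\label{sec-main}

\subsection{The content b-divisor}\label{subsec-content}
Write $H=\{s_0=0\}$, where $s_0,\dots,s_r$ are general sections in the given linear system, and put $x_i=s_i/s_0$. These sections define a finite morphism $X_\eta\to\PP^r_K$ of degree $d=(H|_{X_\eta})^r$. Hence $[L:K(x)]=d$, where $x=(x_1,\dots,x_r)$. We write $\Nm$ for the norm of this extension.

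Let $K'=K(x_2,\dots,x_r)$. By Bertini's theorem, the curve $s_2=\dots=s_r=0$ in $X_\eta$ is geometrically integral. So is the generic member of the family of curves $s_i=c_is_0$, $i\ge2$. Therefore $L$ is the function field of a smooth projective geometrically connected curve $\Gamma$ over $K'$. The function $x_1$ defines a morphism $\pi\colon\Gamma\to\PP^1_{K'}$ of degree $d$.

For $u\in\Val(Y)$ and $F\in K[x]$, let $u(F)$ be the least value of $u$ on the coefficients of $F$. This is the Gauss valuation of $K(x)$. Extend it to an algebraic closure and compose with the $d$ embeddings of $L$. We obtain valuations
\[
\zeta_1,\dots,\zeta_d\in\Val(X),
\]
possibly with repetitions, each restricting to $u$ on $K$. They are the \emph{Gauss extensions} of $u$.

\begin{defn}
The \emph{content} of an $\R$-Cartier divisor $D$ on $X$ is defined by
\[
u(\bC(D))=\frac1d\sum_{i=1}^d\zeta_i(D)\qquad(u\in\Val(Y)).
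\]
\end{defn}

The content is linear in $D$, it preserves effectivity, and $\bC(f^*Q)=\overline Q$. For a principal divisor,
\begin{equation}\label{eq-norm}
u\bigl(\bC((\varphi))\bigr)=\tfrac1d\,u(\Nm\varphi).
\end{equation}

Let $L_m\subset L$ be the space of functions $\varphi$ with $(\varphi)+mH\ge0$ on $X_\eta$. The characteristic polynomial of $\varphi\in L_m$ over $K(x)$ has the form
\begin{equation}\label{eq-char}
T^d+F_1T^{d-1}+\dots+F_d,\qquad F_j\in K[x],\quad\deg F_j\le jm.
\end{equation}
Indeed, $\varphi$ is integral over $K[x]$, and $\varphi/x_1^m$ is integral over the local ring of the hyperplane at infinity. Note that $F_d=\pm\Nm\varphi$.

\begin{lem}\label{lem-semiample}
If $D\ge0$ and $tH+f^*Q-D$ is ample, then $\bC(tH+f^*Q-D)$ is b-semi-ample. The content of every $\R$-Cartier divisor is $\R$-b-Cartier.
\end{lem}
\begin{proof}
The effective $\R$-Cartier divisors with given support form a rational polyhedral cone, and ampleness is open. So $(D,t,Q)$ is a convex combination of rational triples satisfying the same hypotheses, and we may assume it is rational.

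Choose $m$ sufficiently divisible, so that $G=m(tH+f^*Q-D)$ is base point free. Put $V=H^0(X,G)\subset L$. Since $D\ge0$, we have $V\subset L_{mt}$. Also $\zeta_i(G)=-\min_{\varphi\in V}\zeta_i(\varphi)$, and a general $\varphi$ attains all $d$ minima. Hence
\[
d\cdot u(\bC(G))=-\min_{\varphi\in V}u(\Nm\varphi)=-\min_{a\in W}u(a),
\]
where $W\subset K$ is spanned over $\C$ by the coefficients of all the polynomials $\Nm\varphi$. The space $W$ is finite-dimensional, because $\Nm$ is a polynomial map on $V$. Thus $d\,\bC(G)$ is b-free.

For the last assertion, write an effective Cartier divisor as $D=mH-(mH-D)$ with $m\gg0$, and use linearity.
\end{proof}

\begin{lem}\label{lem-gauss}
For every $\R$-Cartier divisor $G$ on $X$ there is a $\Sigma$ such that $|\zeta_i(G)|\le u(\Sigma)$ for all $u$ and $i$.
\end{lem}
\begin{proof}
Using finitely many local equations, we reduce to $G=(g)$ with $g\in L^*$. If $g\in K(x)$, the claim follows by considering the finitely many coefficients of a numerator and a denominator. In general, the minimal polynomials of $g$ and $g^{-1}$ over $K(x)$ bound $\zeta_i(g)$ and $-\zeta_i(g)$ from below in terms of the Gauss values of their coefficients.
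\end{proof}

\subsection{Controlled functions}\label{subsec-controlled}

\begin{defn}
A function $\rho\colon\Val(X)\to\R$ is \emph{controlled} if there are $C$ and $\Sigma$ such that $|\rho(w)|\le C\,e(w)+u(\Sigma)$ for all $w$.
\end{defn}

Controlled functions form a vector space, which is closed under taking absolute values. Put
\[
\theta=\dlog x_1\wedge\dots\wedge\dlog x_r\wedge f^*\omega .
\]

\begin{prop}\label{prop-controlled}
The function $w\mapsto w(G)$ is controlled for every $\R$-Cartier divisor $G$ on $X$. So is the function $w\mapsto\wt_w(\theta)-\wt_u(\omega)$.
\end{prop}
\begin{proof}
By linearity we may assume that $G$ is effective and Cartier.

\noindent\textbf{Step 1.} We find $\epsilon>0$ and $\Sigma$ such that
\begin{equation}\label{eq-lower}
A(w)-\epsilon\,w(G)\ge\wt_u(\omega)-u(\Sigma)\qquad\text{for all }w.
\end{equation}
Choose $\epsilon$ so that $(X,B+\epsilon G)$ is sub-klt over the generic point of $Y$. Let $K_{X'}+B'$ be the pull-back of $K_X+B+\epsilon G$ to a log resolution $X'$, and let $f'\colon X'\to Y$ be the induced morphism. Let $\Delta$ be a reduced snc divisor containing $\Supp B'$. The horizontal coefficients of $B'$ are less than one, so $B'\le\Delta+f'^*\Sigma$ for some $\Sigma$. If $A_\Delta$ is the log discrepancy of $(X',\Delta)$, this gives
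\[
A(w)-\epsilon\,w(G)\ge A_\Delta(w)-u(\Sigma).
\]

Choose a smooth affine open set $U\subset Y$, the complement of an ample divisor, on which $\omega$ generates $\omega_U$ and over which $(X',\Delta)$ is log smooth. Over $U$, wedging with $f'^*\omega$ is a surjection $\Omega^r_{X'}(\log\Delta)\to\omega_{X'}(\Delta)$.

Cover $X'$ by finitely many affine open sets $V$ on which $\Omega^1_{X'}(\log\Delta)$ has a basis $\dlog g_1,\dots,\dlog g_n$. On $V\cap f'^{-1}(U)$ we can write
\[
\theta_V:=\bigwedge_{i=1}^n\dlog g_i=\sum_{|I|=r}b_I\bigwedge_{i\in I}\dlog g_i\wedge f'^*\omega
\]
with $b_I$ regular. After enlarging $\Sigma$, we have $(b_I)+f'^*\Sigma\ge0$ on $V$ for all $V$ and $I$. If the centre of $w$ meets $V$, Lemma \ref{lem-log} gives
\[
A_\Delta(w)=\wt_w(\theta_V)\ge\wt_u(\omega)-u(\Sigma).
\]
Doubling $\Sigma$, we obtain \eqref{eq-lower}.

\noindent\textbf{Step 2.} Let $\zeta$ be a Gauss extension of $u$. The equality case of Lemma \ref{lem-log} gives $\wt_\zeta(\theta)=\wt_u(\omega)$. By \eqref{eq-wt} and Lemma \ref{lem-gauss},
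\[
A_f(u)\le A(\zeta)=\wt_u(\omega)-\zeta\bigl((\theta)+B\bigr)\le\wt_u(\omega)+u(\Sigma).
\]
Together with \eqref{eq-lower}, this yields
\[
\epsilon\,w(G)-u(\Sigma)\le A(w)-\wt_u(\omega)\le e(w)+u(\Sigma).
\]
As $w(G)\ge0$, both $w(G)$ and $A(w)-\wt_u(\omega)$ are controlled. The second assertion now follows from \eqref{eq-wt} and the first assertion, applied to $(\theta)+B$.
\end{proof}

\subsection{The inequality for rational functions}\label{subsec-functions}

\begin{lem}[Polynomials]\label{lem-poly}
There is a controlled function $\rho\ge0$ such that every non-zero $F\in K[x]$ of degree at most $m$ satisfies
\[
|w(F)-u(F)|\le m\,\rho(w)\qquad\text{for all }w.
\]
\end{lem}
\begin{proof}
By Proposition \ref{prop-controlled}, the function
\[
\sigma(w)=\sum_{i=1}^r|w(x_i)|+|\wt_w(\theta)-\wt_u(\omega)|
\]
is controlled. Clearly $w(F)\ge u(F)-m\sigma(w)$.

Extend $\partial_i=\partial/\partial x_i$ to a $K$-derivation of $L$. Replacing $\dlog x_i$ by $\dlog\varphi$ multiplies $\theta$ by $x_i\partial_i\varphi/\varphi$. So Lemma \ref{lem-log} gives
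\[
w(\partial_i\varphi)\ge w(\varphi)-w(x_i)-\wt_w(\theta)+\wt_u(\omega)\ge w(\varphi)-\sigma(w).
\]
By Taylor's formula, the coefficient of $x^\alpha$ in $F$ equals
\[
\sum_{|\beta|\le m-|\alpha|}\frac{(-x)^\beta\,\partial^{\alpha+\beta}F}{\alpha!\,\beta!}.
\]
Each term has value at least $w(F)-2m\sigma(w)$. Hence $u(F)\ge w(F)-2m\sigma(w)$, and we take $\rho=2\sigma$.
\end{proof}

\begin{lem}[Comparison of Gauss extensions]\label{lem-harnack}
There is a $\Sigma$ such that every non-zero $\varphi\in L_m$ satisfies
\[
|\zeta_i(\varphi)-\zeta_j(\varphi)|\le m\,u(\Sigma)\qquad\text{for all }u,\ i,\ j.
\]
\end{lem}
\begin{proof}
If $u$ is trivial, so are all the $\zeta_i$. Assume it is not.

Let $a_1,\dots,a_l$ be the finite branch points of $\pi\colon\Gamma\to\PP^1_{K'}$. They are the roots of a monic separable polynomial over $K'$, which does not depend on $u$. Give $K'$ the Gauss valuation of $u$, and let $(\Omega,v)$ be the completion of an algebraic closure.

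By Lemma \ref{lem-gauss}, the non-zero coefficients and the discriminant of our polynomial have values between $-u(\Sigma)$ and $u(\Sigma)$. The coefficients bound each $v(a_i)$ from below. The discriminant then bounds each $v(a_i-a_j)$ from above. After multiplying $\Sigma$ by a constant depending on $l$, the number $\lambda=u(\Sigma)$ satisfies
\[
v(a_i)\ge-\lambda,\qquad v(a_i-a_j)\le\lambda\quad(i\ne j).
\]

The curve $\Gamma_\Omega$ is connected, and every $\zeta_i$ lifts to a point of $\Gamma_\Omega^{\rm an}$ above the Gauss point. The function $\varphi$ has at most $dm$ poles on $\Gamma_\Omega$, counted with multiplicity. Proposition \ref{prop-curve} now bounds $|\zeta_i(\varphi)-\zeta_j(\varphi)|$ by $m\,d^2(2l+1)\lambda$. It remains to enlarge $\Sigma$.
\end{proof}

\begin{prop}\label{prop-functions}
There is a controlled function $\tau\ge0$ such that every non-zero $\varphi\in L_m$ satisfies
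\[
\bigl|w(\varphi)-\tfrac1d\,u(\Nm\varphi)\bigr|\le m\,\tau(w)\qquad\text{for all }w.
\]
\end{prop}
\begin{proof}
Let $\varphi_1,\dots,\varphi_d$ be the roots of \eqref{eq-char}. Any valuation $v$ of an algebraic closure of $K(x)$ satisfies
\begin{equation}\label{eq-newton}
\min_iv(\varphi_i)=\min_j\frac{v(F_j)}j,\qquad\sum_iv(\varphi_i)=v(F_d).
\end{equation}
Put $N=u(F_d)/d$, the average of the numbers $\zeta_i(\varphi)$. Apply \eqref{eq-newton} to the Gauss valuation. By Lemma \ref{lem-harnack},
\[
u(F_j)/j\ge N-m\,u(\Sigma)\qquad\text{for all }j.
\]
Put $\delta=m\bigl(u(\Sigma)+\rho(w)\bigr)$. Since $\deg F_j\le jm$, Lemma \ref{lem-poly} gives
\[
w(F_j)/j\ge N-\delta\quad\text{for all }j,\qquad w(F_d)\le d(N+\delta).
\]
Now apply \eqref{eq-newton} to an extension of $w$. Every root has value at least $N-\delta$, and the sum of the values is at most $d(N+\delta)$. One of the roots is $\varphi$, so
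\[
N-\delta\le w(\varphi)\le N+(2d-1)\delta.
\]
We take $\tau(w)=2d\bigl(u(\Sigma)+\rho(w)\bigr)$.
\end{proof}

\subsection{The inequality for divisors and the discriminant}\label{subsec-proofs}

\begin{thm}\label{thm-izumi}
For suitable $C$ and $\Sigma$, the content has the properties \textup{(1)--(3)} of Theorem \ref{thmmain-izumi}.
\end{thm}
\begin{proof}
Property (1) follows from the definition and Lemma \ref{lem-gauss}. Property (2) is Lemma \ref{lem-semiample}.

For (3), write $\ell_w(G)=w(G)-u(\bC(G))$. This is linear in $G$ and vanishes on pull-backs from $Y$. The function $\tau(w)+|\ell_w(H)|$ is controlled, by Proposition \ref{prop-controlled} and Lemma \ref{lem-gauss}. So it is enough to show that
\begin{equation}\label{eq-goal}
|\ell_w(D)|\le t\,\bigl(\tau(w)+|\ell_w(H)|\bigr).
\end{equation}

By continuity we may increase $t$ slightly. Then $tH-D$ is ample over $Y$, so $tH+f^*Q-D$ is ample for some $Q$. Inequality \eqref{eq-goal} is preserved under convex combinations. As in Lemma \ref{lem-semiample}, we may therefore assume that $(D,t,Q)$ is rational.

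Fix $w$. For $m$ sufficiently divisible, choose a general
\[
R\in|m(tH+f^*Q-D)|.
\]
It contains none of the centres of $w,\zeta_1,\dots,\zeta_d$, so $\ell_w(R)=0$. Write
\[
mD+R=(\varphi)+mtH+mf^*Q.
\]
Then $\varphi\in L_{mt}$, and $m\,\ell_w(D)=\ell_w((\varphi))+mt\,\ell_w(H)$. By \eqref{eq-norm} and Proposition \ref{prop-functions}, we have $|\ell_w((\varphi))|\le mt\,\tau(w)$. This proves \eqref{eq-goal}.
\end{proof}

The second half of the next theorem uses the following result \cite[Theorem 1.5]{BFMT}: \emph{the moduli b-divisor of an lc-trivial fibration with rational coefficients is b-semi-ample, provided the boundary is effective over the generic point of the base.}

\begin{thm}\label{thm-cbf}
Suppose that $D\ge0$, that $tH-D$ is nef over $Y$, and that $Ct<1$. Then $(X,B+D)$ is sub-klt over the generic point of $Y$, and both assertions of Theorem \ref{thmmain-cbf} hold.
\end{thm}
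\begin{proof}
If $u$ is trivial, Theorem \ref{thm-izumi} gives $w(D)\le Ct\,A(w)$. This proves the first claim.

For any $u$ and any $w$ restricting to $u$, the same theorem gives
\begin{align*}
A(w)-w(D)&\ge A_f(u)-u(\bC(D))+(1-Ct)\,e(w)-t\,u(\Sigma),\\
A(w)-w(D)&\le A_f(u)-u(\bC(D))+(1+Ct)\,e(w)+t\,u(\Sigma).
\end{align*}
Let $u=\mult_P$ and take the infimum over $w$. The left-hand sides become $1-\mult_P\bB^D$, and the infimum of $e(w)$ is zero. Hence $\mathbf E_0:=\bB^D-\bB-\bC(D)$ lies between $-t\overline\Sigma$ and $t\overline\Sigma$.

In the situation of the second assertion we have $\overline{L_Y}=\mathbf K+\bB+\bM$. Put
\[
\mathbf N=\bM+\bC(tH+f^*Q-D),\qquad\mathbf E=-\mathbf E_0-t\,\bC(H).
\]
Then $\overline{L_Y+Q}=\mathbf K+\bB^D+\mathbf N+\mathbf E$. The b-divisor $\mathbf N$ is b-semi-ample, by the quoted theorem and Lemma \ref{lem-semiample}. The bounds on $\mathbf E$ follow from $0\le\bC(H)\le\overline\Sigma$.
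\end{proof}

\begin{cor}\label{cor-lct}
Suppose that $(X,B)$ is sub-klt. There is a number $C'$ with the following property. Let $D\ge0$ be such that $tH-D$ is nef over $Y$. Let $c_X$ be the log canonical threshold of $D$ with respect to $(X,B)$. Let $c_Y$ be the supremum of the numbers $c$ for which all coefficients of $\bB+c\,\bC(D)$ are at most one. Then
\[
\Bigl|\frac1{c_X}-\frac1{c_Y}\Bigr|\le C't .
\]
\end{cor}
\begin{proof}
Since $(X,B)$ is sub-klt, we have $e(w)\le A(w)$, and $u(\Sigma)=w(f^*\Sigma)$ is at most a constant times $A(w)$. So Theorem \ref{thm-izumi} gives $|w(D)-u(\bC(D))|\le C't\,A(w)$. The result follows from
\[
\frac1{c_X}=\sup_w\frac{w(D)}{A(w)},\qquad
\frac1{c_Y}=\sup_u\frac{u(\bC(D))}{A_f(u)}=\sup_w\frac{u(\bC(D))}{A(w)},
\]
where the suprema run over non-trivial valuations.
\end{proof}

\subsection{Examples}\label{subsec-examples}

\begin{exa}[The divisor $\Sigma$ is needed]
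Let $X\to Y=\PP^1$ be the blow-up of $\PP^1\times\PP^1$ at a point, with reducible fibre $E+E'$, and let $B=0$. The valuations $\mult_E$ and $\mult_{E'}$ have the same restriction to $K$, and both have excess zero. Yet they take the values $1$ and $0$ on $D=E$.
\end{exa}

\begin{exa}[The klt condition is needed]
Let $Y$ be a point, $X=\PP^1$, $B=[0]+[\infty]$ and $D=[0]$. For $w=\mult_0$, the two sides of the inequality in Theorem \ref{thmmain-izumi}(3) are $1$ and $0$.
\end{exa}

\begin{exa}[Connected fibres are needed]
Let $\widetilde Y\to Y$ be a double cover of smooth curves, and let $X=\widetilde Y\times\PP^1\to Y$. Let $D$ and $D'$ be the two components of a general fibre. Then $-D$ is nef over $Y$, so we may take $t=0$. The valuations $\mult_D$ and $\mult_{D'}$ have the same restriction to $\C(Y)$, but different values on $D$. With a suitable boundary, this shows that Theorem \ref{thmmain-izumi} does not extend to the lc-trivial morphisms of \cite{Hu}.
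\end{exa}

\appendix
\section{Finite covers of the Berkovich line}\label{app}
Let $(\Omega,v)$ be a complete algebraically closed field with a non-trivial real valuation and residue characteristic zero. Put $|\cdot|=\exp(-v)$. Write $\xi(a,s)\in(\PP^1)^{\rm an}$ for the point attached to the closed disc with centre $a$ and radius $s$, so that $\xi(0,1)$ is the Gauss point. We use three standard facts.

\begin{enumerate}
\item[(a)] The analytification of a connected curve is arcwise connected and locally connected \cite{Ber90}.
\item[(b)] A connected finite \'etale cover of an open disc is trivial. A connected finite \'etale cover of a punctured open disc is a Kummer cover \cite[Section 6.3]{Ber93}.
\item[(c)] Away from its $\Omega$-points, a smooth analytic curve has a canonical path metric. A finite morphism of degree $\delta$ is piecewise linear on arcs, and stretches each piece by an integer between $1$ and $\delta$ \cite[Section 5]{BPR}, \cite[Section 4]{ABBR}. On the line, the distance from $\xi(a,s)$ to $\xi(a,s')$ is $|\log(s/s')|$, and the function $\log|T|$ is $1$-Lipschitz.
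\end{enumerate}

\begin{prop}\label{prop-curve}
Let $\Gamma$ be a smooth connected projective curve over $\Omega$. Let $\pi\colon\Gamma\to\PP^1$ be finite of degree $d$ and \'etale outside $\{a_1,\dots,a_l,\infty\}$. Suppose that $\lambda\ge0$ lies in the value group and that
\[
v(a_i)\ge-\lambda,\qquad v(a_i-a_j)\le\lambda\quad(i\ne j).
\]
Let $\varphi$ be a non-zero rational function on $\Gamma$ with at most $N$ poles, counted with multiplicity. Then any two points $\zeta,\zeta'\in\Gamma^{\rm an}$ above the Gauss point satisfy
\[
|\zeta(\varphi)-\zeta'(\varphi)|\le N\,d\,(2l+1)\,\lambda.
\]
\end{prop}
\begin{proof}
\textbf{Step 1.} Let $\mathcal T\subset(\PP^1)^{\rm an}$ be the union of the segments joining $\xi(0,\exp\lambda)$ to $\xi(0,1)$ and to the points $\xi(a_i,\exp(-\lambda))$. It is a finite tree of total length at most $(2l+1)\lambda$.

The connected components of the complement of $\mathcal T$ are open discs. The component containing $\infty$ is $\{|T|>\exp\lambda\}$, and the one containing $a_i$ is $\{|T-a_i|<\exp(-\lambda)\}$. By the hypotheses on the $a_i$, each component contains at most one branch point.

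\noindent\textbf{Step 2.} By (b), every connected component $\mathcal D$ of $\Gamma^{\rm an}\setminus\pi^{-1}(\mathcal T)$ is an open disc. Its boundary in $\Gamma^{\rm an}$ is finite, since it lies over the boundary point of $\pi(\mathcal D)$. The boundary is also connected, being a decreasing intersection of closures of annuli. So it is a single point.

We may assume $\zeta\ne\zeta'$. By (a) there is an injective path $\gamma$ from $\zeta$ to $\zeta'$. If $\gamma$ met such a component $\mathcal D$, it would enter and leave $\mathcal D$ through the same point, which is impossible. Hence $\gamma\subset\pi^{-1}(\mathcal T)$.

\noindent\textbf{Step 3.} The path $\pi\circ\gamma$ passes through each point of $\mathcal T$ at most $d$ times. By (c),
\[
\operatorname{length}(\gamma)\le\operatorname{length}(\pi\circ\gamma)\le d\,(2l+1)\,\lambda.
\]
If $\varphi$ is constant, there is nothing to prove. Otherwise it is a morphism $\Gamma\to\PP^1$ of degree at most $N$. By (c) again, $\log|\varphi|$ is $N$-Lipschitz along $\gamma$, and the inequality follows.
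\end{proof}

\end{document}
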